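\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hz}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\Db}{\bar\nabla}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\acto}{\stackrel{\mathrm{AC}}{\to}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
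\DeclareMathOperator{\Div}{div}

\title[Linearization in atomistic dynamics via a null Lagrangian]
{Linearization in atomistic dynamics\\ via a quadratic null Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedrich, Seitz, and Stefanelli have shown that the damped motion of a
clamped crystal converges to that of a linearly elastic body when the
lattice spacing and the size of the displacements vanish together. This
note gives an elementary proof. We add to the cell energy a quadratic null
Lagrangian which leaves the total energy unchanged and reduces the well of
rotations to a single nondegenerate point. As a result, neither geometric
rigidity nor the stationary $\Gamma$-convergence theory is needed. Energies
and discrete gradients are shown to converge for all well-prepared data of
finite energy, with no further regularity.
\end{abstract}

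\maketitle

\section{Introduction}

Linear elasticity describes a crystal whose lattice spacing $\eps$ and
displacement size $\delta$ are both small. For equilibrium problems, this
has been made precise in terms of $\Gamma$-convergence by {\sc Braides,
Solci, \& Vitali} \cite{BSV} and {\sc Schmidt} \cite{Schmidt}, after the
continuum result of {\sc Dal Maso, Negri, \& Percivale} \cite{DNP}. See
\cite{ALP} for more general interactions. Compactness in this theory comes
from the rigidity estimate of {\sc Friesecke, James, \& M\"uller}
\cite{FJM}, of which \cite{Conti} gives a recent account.

This note is concerned with the dynamic theorem of {\sc Friedrich, Seitz,
\& Stefanelli} \cite[Theorem~2.3]{FSS}. Among the other results on
evolution, let us recall that {\sc E \& Ming} \cite{EM}, {\sc Ortner \&
Theil} \cite{OT}, and {\sc Braun} \cite{Braun} compare atomistic motions
with smooth solutions of nonlinear elastodynamics, and that {\sc
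Bene\v{s}ov\'a, Kampschulte, \& Kru\v{z}\'{\i}k} \cite{BKK} linearize a
continuum model of viscoelastodynamics, again with the help of \cite{FJM}.

We outline the theorem here and state it in Section~\ref{sec:setting}. A
scaled lattice displacement $u$, vanishing outside a domain $\Omega$, has
the energy
\[
I_{\eps\delta}(u)=\frac1{\delta^2}\int W(Z+\delta\Db u)\dd x,
\]
where $W$ is a frame-indifferent cell energy, $\Db$ is the discrete
gradient, and $Z$ describes the undeformed cell. The theorem says that
solutions of $\rho\ddot u+\nu\dot u+\partial I_{\eps\delta}(u)=0$ converge
as $\eps,\delta\to0$ to the solution of
\[
\rho\partial_{tt}w+\nu\partial_tw-\Div(\CC:\D^sw)=0,
\]
and that energies and gradients converge if the data are regular and well
prepared. The proof in \cite{FSS}, which is the only one known to us, takes
three results from \cite{Schmidt}: compactness, the
$\Gamma$-$\liminf$ inequality, and the strong convergence of recovery
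sequences. It then identifies the limit of the forces by means of good and
bad cells and of estimates in $H^{-\ell}$, $\ell>d/2+1$. Energy convergence
is obtained from an energy-dissipation-inertia principle and a chain rule
for strong solutions.

Our proof starts from the quadratic form $m(G)=(\tr G)^2-\tr(G^2)$. This is
the null Lagrangian behind the classical proof of Korn's first inequality,
see \cite[Lemma~2.4]{Conti}. We observe that it also controls
\emph{finite} rotations:
\begin{equation}\label{eq:intro}
m(R-\Id)\ge|R-\Id|^2\qquad\forall R\in\SO(d).
\end{equation}
Adding a small multiple of a lattice version of $m$ to $W(Z+\cdot)$ thus
gives a density $U$ with the same total energy and with
\[
U(F)\ge c|F|^2.
\]
This pointwise bound replaces geometric rigidity. Compactness becomes
Rellich's theorem. Moreover, the energy can be written as the square of a
Hilbert norm, so that the other two results quoted from \cite{Schmidt}
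reduce to basic facts on weak convergence. For the evolution, one Taylor
estimate lets us pass to the limit in the time-integrated equation, and the
ordinary energy balance does the rest. Only textbook results are used
without proof.

The idea of correcting a cell energy by a discrete null Lagrangian is due
to {\sc Friesecke \& Theil} \cite{FT} and {\sc Conti, Dolzmann, Kirchheim,
\& M\"uller} \cite{CDKM}, who used it to justify the Cauchy--Born rule. The
construction of discrete null Lagrangians by interpolation is also from
\cite{CDKM}. Their corrections are based on the determinant, and $m=2\det$
if $d=2$. For $d\ge3$, an energy of quadratic growth does not dominate the
determinant, and the point of \eqref{eq:intro} is that degree two is enough
in every dimension. The method uses that the whole boundary is clamped, as
it is in \cite{FSS}. It does not cover the more general boundary conditions
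of \cite{Schmidt}.

The statement we prove differs from \cite[Theorem~2.3]{FSS} in two
respects. Energy convergence holds without additional regularity of the
data. On the other hand, the assertion that $w$ is a strong solution needs
the initial velocity to have zero trace. This condition is not written in
\cite{FSS}, but it is necessary, see Remark~\ref{rem:compare}.

Section~\ref{sec:setting} contains the model and the statement. In
Section~\ref{sec:solutions} we construct $U$ and prove that solutions
converge. Section~\ref{sec:energy} treats the convergence of energies and
the regularity of the limit.

\section{Setting of the problem and main result}\label{sec:setting}

The setting is that of \cite{FSS}. We write $F:G$ and $|F|$ for the
Euclidean product and norm of matrices, and $G^s=(G+G^\top)/2$,
$\D^sw=(\D w)^s$. Functions on $\Omega$ are extended by zero. Unless a
domain is indicated, integrals in $x$ and the space $L^2$, with product
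$(\cdot,\cdot)$ and norm $\|\cdot\|$, refer to $\R^d$. Target spaces are
mostly omitted. Positive constants $c$, $C$ do not depend on $\eps$ or
$\delta$.

\subsection{Lattice model}

Fix $d\ge1$ and $A\in\R^{d\times d}$ with $\det A>0$. The lattice
$\Lat_\eps:=\eps A\mathbb Z^d$ has the \emph{cells}
$Q_\eps(x):=x+\eps A[0,1)^d$, $x\in\Lat_\eps$. Let
$Z=(z_1,\dots,z_{2^d})\in\R^{d\times2^d}$ list the corners of
$Q:=A[-1/2,1/2]^d$. This matrix has rank $d$ and belongs to
\[
V:=\{F\in\R^{d\times2^d}: F_1+\dots+F_{2^d}=0\}.
\]
Let $\Omega\subset\R^d$ be a bounded $C^{1,1}$ domain, compactly contained
in a bounded open set $\widetilde\Omega$. We always take $\eps$ so small
that every closed cell meeting $\overline\Omega$ lies in
$\widetilde\Omega$. The \emph{admissible displacements} are
\[
\A_\eps:=\{u\colon\Lat_\eps\cap\widetilde\Omega\to\R^d :
u(x)=0\text{ if }x\notin\Omega\}.
\]

We extend any map $u$ on $\Lat_\eps\cap\widetilde\Omega$ by zero to
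$\Lat_\eps$, and \emph{identify it with the function on $\R^d$ which equals
$u(x)$ on $Q_\eps(x)$}. The atomistic product
$\eps^d\det A\sum_xu(x)\cdot v(x)$ of \cite{FSS} is then simply $(u,v)$. On
the cell with barycenter $\bar x$, the \emph{discrete gradient} of
$u\in\A_\eps$ is the constant matrix
\[
\Db u:=\eps^{-1}\big(u(\bar x+\eps z_i)-\bar u\big)_{i=1}^{2^d}\in V,
\qquad \bar u:=2^{-d}\sum_{j}u(\bar x+\eps z_j).
\]
Both $u$ and $\Db u$ vanish outside $\widetilde\Omega$.

\begin{assump}\label{ass}
The cell energy $W\colon\R^{d\times2^d}\to[0,\infty)$ has the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W(RF+(b,\dots,b))=W(F)$ for all $F$, $R\in\SO(d)$, and $b\in\R^d$.
\item The zeros of $W$ are exactly the matrices $RZ+(b,\dots,b)$ with
$R\in\SO(d)$ and $b\in\R^d$.
\item $W\in C^2$, and $\Hz:=D^2W(Z)$ is positive definite on
\[
V_0:=\{E\in V : E:(SZ)=0\text{ for all skew }S\in\R^{d\times d}\}.
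\]
\item $\liminf_{F\in V,\,|F|\to\infty}W(F)/|F|^2>0$.
\item $|DW(F)|\le C(1+|F|^2)$ for all $F$.
\end{enumerate}
\end{assump}

For $\delta>0$, the \emph{atomistic energy} and its gradient
$\partial I_{\eps\delta}(u)\in\A_\eps$ are given by
\begin{align*}
I_{\eps\delta}(u)&:=\delta^{-2}\int W(Z+\delta\Db u)\dd x,\\
(\partial I_{\eps\delta}(u),v)&=\delta^{-1}\int DW(Z+\delta\Db u):\Db v\dd x
\qquad\forall u,v\in\A_\eps.
\end{align*}
Since $W(Z)=0$, the first integral agrees with the weighted sum over the
cells in $\widetilde\Omega$ used in \cite{FSS}.

\subsection{Main result}

Fix $T,\nu>0$ and $\rho\ge0$. In the purely viscous case $\rho=0$, all
terms carrying a factor $\rho$ are read as zero. Given
$\eps_k,\delta_k\to0$, set $I_k:=I_{\eps_k\delta_k}$ and
$\A_k:=\A_{\eps_k}$. The \emph{atomistic equation of motion} for
$u_k\colon[0,T]\to\A_k$ is
\begin{equation}\label{eq:atom}
\rho\ddot u_k+\nu\dot u_k+\partial I_k(u_k)=0,\qquad
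u_k(0)=u_k^0,\quad\rho\dot u_k(0)=\rho u_k^1,
\end{equation}
with $u_k^0,u_k^1\in\A_k$. As $\partial I_k$ is $C^1$, this ODE has a
unique local solution. Testing with $\dot u_k$ gives the energy balance
\begin{equation}\label{eq:balance}
\frac\rho2\|\dot u_k(t)\|^2+I_k(u_k(t))+\nu\int_0^t\|\dot u_k\|^2\dd s
=\frac\rho2\|u_k^1\|^2+I_k(u_k^0).
\end{equation}
This bounds $\rho\dot u_k$ and, through the integral term, $u_k$. Hence the
solution exists on $[0,T]$.

The \emph{elasticity tensor} is
$\CC_{pikq}:=\sum_{j,l}Z_{pj}\Hz_{ijkl}Z_{ql}$, so that
$G^\top:\CC:G'=(GZ):\Hz:(G'Z)$ for $G,G'\in\R^{d\times d}$. For skew $S$,
differentiating $DW(e^{hS}Z)=0$ at $h=0$ gives $\Hz:(SZ)=0$. Thus only the
symmetric parts of $G$ and $G'$ matter, and for $w,v\in H_0^1(\Omega)$ we
may define
\[
a(w,v):=\int(\D w\,Z):\Hz:(\D v\,Z)\dd x=\int\D^sw:\CC:\D^sv\dd x.
\]
The \emph{continuum energy} is $I(w):=a(w,w)/2$, and
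$Lw:=a(w,\cdot)=-\Div(\CC:\D^sw)\in H^{-1}(\Omega)$. The \emph{continuum
momentum equation} is
\begin{equation}\label{eq:cont}
\rho\partial_{tt}w+\nu\partial_tw+Lw=0,\qquad
w(0)=w^0,\quad\rho\partial_tw(0)=\rho w^1.
\end{equation}
A \emph{weak solution} is a function
$w\in L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;L^2(\Omega))$ with
$\rho\partial_tw\in H^1(0,T;H^{-1}(\Omega))$ which attains the initial
values and solves the equation in $H^{-1}(\Omega)$ for a.e.\ $t$. Point
values of $\rho\partial_tw$ are those of its representative in
$C([0,T];H^{-1}(\Omega))$. The solution is \emph{strong} if also
$w\in L^2(0,T;H^2(\Omega))$ and $\rho\partial_{tt}w\in L^2(0,T;L^2(\Omega))$.

In \cite{FSS}, \emph{atomistic-to-continuum convergence} $v_k\acto v$ of
$v_k\in\A_k$ to $v\in L^2(\Omega)$ means that $\|v_k-P_{\eps_k}v\|\to0$,
where $P_\eps v$ is the function of cell averages of $v$. Since
$P_\eps v\to v$ in $L^2$, this is the same as $v_k\to v$ in $L^2$.

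\begin{theorem}[Discrete-to-continuum linearization]\label{thm:main}
Under Assumption~\textup{\ref{ass}}, let $w^0\in H_0^1(\Omega)$,
$w^1\in L^2(\Omega)$, and let $u_k$ solve \eqref{eq:atom} with
\[
u_k^0\acto w^0,\qquad u_k^1\acto w^1,\qquad\sup_kI_k(u_k^0)<\infty.
\]

\noindent\underline{\emph{Convergence of solutions:}} Problem
\eqref{eq:cont} has exactly one weak solution $w$, and $u_k\to w$ in
$C([0,T];L^2)$. In particular, $u_k(t)\acto w(t)$ for every $t\in[0,T]$.

\smallskip
\noindent\underline{\emph{Energy convergence:}} If $I_k(u_k^0)\to I(w^0)$,
then for every $t\in[0,T]$
\[
I_k(u_k(t))\to I(w(t))\qquad\text{and}\qquad
\Db u_k(t)\to\D w(t)\,Z\quad\text{strongly in }L^2.
\]

\noindent\underline{\emph{Regularity:}} If $\rho=0$, then $w$ is a strong
solution. If $\rho>0$ and $w^0\in H^2(\Omega)$, then $w$ is a strong
solution if and only if $w^1\in H_0^1(\Omega)$. In that case, $w$,
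$\partial_tw$, and $\partial_{tt}w$ are bounded in time with values in
$H^2(\Omega)$, $H_0^1(\Omega)$, and $L^2(\Omega)$, respectively.
\end{theorem}

\begin{remark}[Comparison with \cite{FSS}]\label{rem:compare}
The second part of \cite[Theorem~2.3]{FSS} assumes in addition that
$w^0\in H^2(\Omega)$ and $w^1\in H^1(\Omega)$, and concludes both energy
convergence and that $w$ is strong. The first conclusion needs neither
assumption. For the second, $H^1(\Omega)$ has to be read as $H_0^1(\Omega)$
when $\rho>0$. Indeed, take $u_k^0=w^0=0$, and let $w^1$ and $u_k^1$ equal a
fixed nonzero vector on $\Omega$ and on $\Lat_{\eps_k}\cap\Omega$,
respectively. These data meet the hypotheses as written in \cite{FSS}, but
by Theorem~\ref{thm:main} the limit is not a strong solution.
\end{remark}

\section{Convergence of solutions}\label{sec:solutions}

We modify the cell energy in Section~\ref{sec:null} and draw the
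consequences for sequences of bounded energy in Section~\ref{sec:compact}.
Section~\ref{sec:linear} recalls two classical facts on the linear problem,
and the limit is taken in Section~\ref{sec:first}.

\subsection{A quadratic null Lagrangian}\label{sec:null}

Recall that $m(G)=(\tr G)^2-\tr(G^2)$ for $G\in\R^{d\times d}$.

\begin{lemma}[Properties of $m$]\label{lem:m}
We have $\int m(\D v)\dd x=0$ for all $v\in H^1(\R^d;\R^d)$, and
$m(R-\Id)\ge|R-\Id|^2$ for all $R\in\SO(d)$.
\end{lemma}

\begin{proof}
For $v\in C_c^\infty$, two integrations by parts give
$\int\partial_iv_i\,\partial_jv_j\dd x=\int\partial_jv_i\,\partial_iv_j\dd x$.
The first claim follows by summation and density.

In a suitable orthonormal basis, $R$ consists of planar rotations by angles
$\alpha_j$ and an identity block. Set $G:=R-\Id$ and
$s_j:=1-\cos\alpha_j\ge0$. Then $G^s$ equals $-s_j\Id$ on the $j$-th plane
and vanishes on the remaining block. Since $|G|^2+\tr(G^2)=2|G^s|^2$,
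\[
m(G)-|G|^2=(\tr G)^2-2|G^s|^2
=4\Big(\sum_js_j\Big)^2-4\sum_js_j^2\ge0.\qedhere
\]
\end{proof}

We transfer $m$ to the lattice by multilinear interpolation. For $F\in V$,
let $\phi_F\colon Q\to\R^d$ be the unique map with $\phi_F(z_i)=F_i$ such
that $\phi_F(A\xi)$ is affine in each coordinate of $\xi$. It depends
linearly on $F$, and $\phi_{GZ}(x)=Gx$. Therefore
\[
N(F):=\fint_Qm(\D\phi_F)\dd x
\]
is a quadratic form on $V$ with $N(GZ)=m(G)$.

For $u\in\A_\eps$, define
$\hat u(x):=\bar u+\eps\phi_{\Db u}((x-\bar x)/\eps)$ on the cell with
barycenter $\bar x$. On each face of a cell, $\hat u$ is the multilinear
interpolant of the values of $u$ at the corners of that face. So $\hat u$
is continuous, $\hat u\in H_0^1(\widetilde\Omega)$, and
\begin{equation}\label{eq:interp}
|\D\hat u|+\eps^{-1}|\hat u-u|\le C|\Db u|\quad\text{a.e.}
\end{equation}
Integrating cell by cell and using Lemma~\ref{lem:m}, we get
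\begin{equation}\label{eq:null}
\int N(\Db u)\dd x=\int m(\D\hat u)\dd x=0.
\end{equation}

\begin{lemma}[Pointwise coercivity]\label{lem:U}
There are $\kappa,c>0$ such that
\[
U(F):=W(Z+F)+\kappa N(F)\ge c|F|^2\qquad\forall F\in V.
\]
\end{lemma}

\begin{proof}
Given $F\in V$, let $RZ$ be a point of $\SO(d)Z$ nearest to $Z+F$, and
write $Z+F=R(Z+E)$. Then $E\in V$ and $|E|=\dist(Z+F,\SO(d)Z)$. For skew
$S$, the function $h\mapsto|Z+E-e^{hS}Z|^2$ is minimal at $h=0$, whence
$E\in V_0$. We first check the standard bound (cf.\ \cite{CDKM,Schmidt})
\begin{equation}\label{eq:well}
W(Z+F)\ge c_1|E|^2.
\end{equation}
By Assumption~\ref{ass}\,(i) and (ii), $W(Z+F)=W(Z+E)$, $W(Z)=0$, and
$DW(Z)=0$. Hence Taylor's formula and (iii) give \eqref{eq:well} if
$|E|\le r$, for some $r>0$. On the closed set of those $F\in V$ for which
$|E|\ge r$, the quotient $W(Z+F)/|E|^2$ is continuous, positive by (ii),
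and bounded away from zero at infinity by (iv). This proves
\eqref{eq:well}.

Next, expand the quadratic form $N$ at $F=(R-\Id)Z+RE$. By
Lemma~\ref{lem:m} and Young's inequality,
\[
N(F)\ge m(R-\Id)-C|R-\Id||E|-C|E|^2\ge\tfrac12|R-\Id|^2-C_1|E|^2.
\]
The choice $\kappa:=c_1/(2C_1)$ gives
$U(F)\ge\frac\kappa2|R-\Id|^2+\frac{c_1}2|E|^2\ge c|F|^2$.
\end{proof}

Let $q(F):=\frac12F:\Hz:F+\kappa N(F)$ be the quadratic part of $U$.
Taylor's formula and Lemma~\ref{lem:U} show that, on $V$,
\begin{equation}\label{eq:q}
U(F)=q(F)+o(|F|^2)\quad\text{as }F\to0,\qquad q(F)\ge c|F|^2.
\end{equation}
By \eqref{eq:null} and $\int N(\D w\,Z)\dd x=\int m(\D w)\dd x=0$, the
correction changes neither of the two energies:
\begin{align}
I_{\eps\delta}(u)&=\delta^{-2}\int U(\delta\Db u)\dd x\ge c\|\Db u\|^2
&&\forall u\in\A_\eps,\label{eq:coerc}\\
I(w)&=\int q(\D w\,Z)\dd x\ge c\|\D w\|^2
&&\forall w\in H_0^1(\Omega).\label{eq:korn}
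\end{align}

\subsection{Compactness and limit of $\partial I_k$}\label{sec:compact}

For $\varphi\in C_c^\infty(\Omega)$, let $\varphi_k\in\A_k$ be the
restriction of $\varphi$ to the lattice. By Taylor's formula and
$\sum_jz_j=0$, we have $\varphi_k\to\varphi$ and
$\Db\varphi_k\to\D\varphi\,Z$ uniformly, and thus also in $L^2$.

\begin{lemma}[Sequences of bounded energy]\label{lem:compact}
Let $v_k\in\A_k$ satisfy $I_k(v_k)\le M$. Then $(v_k)_k$ is relatively
compact in $L^2$. If $v_k\to v$ in $L^2$, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v\in H_0^1(\Omega)$, $\|\D v\|^2\le CM$, and
$\Db v_k\wto\D v\,Z$ weakly in $L^2$;
\item for $\varphi\in C_c^\infty(\Omega)$, the numbers
$(\partial I_k(v_k),\varphi_k)$ converge to $a(v,\varphi)$ and are bounded
by a constant $C(M,\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:coerc}, $\|\Db v_k\|^2\le CM$. Hence \eqref{eq:interp} gives
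$\|\D\hat v_k\|^2\le CM$ and $\|\hat v_k-v_k\|\to0$, and compactness
follows from Rellich's theorem.

(a) The limit $v$ lies in $H^1(\R^d)$, satisfies $\|\D v\|^2\le CM$, and
vanishes outside $\overline\Omega$. As $\partial\Omega$ is Lipschitz,
$v\in H_0^1(\Omega)$. In terms of the lattice vectors
$b_i:=z_i+A(\frac12,\dots,\frac12)$, the $i$-th column of $\Db v_k(x)$ is
\[
2^{-d}\sum_j\frac{v_k(x+\eps_kb_i)-v_k(x+\eps_kb_j)}{\eps_k}.
\]
Moving the difference quotients onto a test function, we see that this
converges in distributions to $2^{-d}\sum_j\D v\,(z_i-z_j)=\D v\,z_i$. The
$L^2$ bound turns this into weak convergence.

(b) For each $\eta>0$ there is $C_\eta$ such that
\[
|DW(Z+F)-\Hz:F|\le\eta|F|+C_\eta|F|^2\qquad\forall F\in V.
\]
Indeed, the first term suffices in a ball around $F=0$ because $W\in C^2$
and $DW(Z)=0$, and the second suffices outside that ball by
Assumption~\ref{ass}\,(v). As $\Db v_k$ vanishes outside the bounded set
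$\widetilde\Omega$, we obtain
\[
\big\|\delta_k^{-1}DW(Z+\delta_k\Db v_k)-\Hz:\Db v_k\big\|_{L^1}
\le C\big(\eta\sqrt M+C_\eta\delta_kM\big).
\]
The left-hand side is thus bounded in terms of $M$ and, $\eta$ being
arbitrary, tends to zero. Together with (a) and the uniform convergence of
$\Db\varphi_k$, this proves (b).
\end{proof}

\subsection{The linear problem}\label{sec:linear}

By \eqref{eq:korn}, the symmetric form $a$ is coercive on $H_0^1(\Omega)$.
The spectral theorem provides an orthonormal basis $(e_j)_j$ of
$L^2(\Omega)$, with dense span in $H_0^1(\Omega)$, such that
$Le_j=\lambda_je_j$ and $0<\lambda_1\le\lambda_2\le\dots$. A function
$v\in L^2(\Omega)$ lies in $H_0^1(\Omega)$ if and only if
$\sum_j\lambda_j(v,e_j)^2$ is finite, and this sum is then $2I(v)$.

\begin{lemma}[Uniqueness and energy balance]\label{lem:linear}
Problem \eqref{eq:cont} has at most one weak solution. A weak solution
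satisfies, for all $t\in[0,T]$,
\begin{equation}\label{eq:balance2}
\frac\rho2\|\partial_tw(t)\|^2+I(w(t))+\nu\int_0^t\|\partial_tw\|^2\dd s
=\frac\rho2\|w^1\|^2+I(w^0).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient $w_j(t):=(w(t),e_j)$ solves
$\rho\ddot w_j+\nu\dot w_j+\lambda_jw_j=0$ with $w_j(0)=(w^0,e_j)$ and
$\rho\dot w_j(0)=\rho(w^1,e_j)$. It is therefore smooth and uniquely
determined. Moreover,
\begin{equation}\label{eq:mode}
\dot\En_j=-\nu\dot w_j^2,\qquad\text{where}\quad
\En_j:=\frac\rho2\dot w_j^2+\frac{\lambda_j}2w_j^2.
\end{equation}
Summing the identities $\En_j(t)+\nu\int_0^t\dot w_j^2\dd s=\En_j(0)$, in
which all terms are nonnegative, gives \eqref{eq:balance2}.
\end{proof}

\subsection{Proof of the first part of Theorem~\ref{thm:main}}
\label{sec:first}

The right-hand side of \eqref{eq:balance} is bounded. Hence $I_k(u_k(t))$
and $\rho\|\dot u_k(t)\|$ are bounded uniformly in $k$ and $t$, and
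$\dot u_k$ is bounded in $L^2(0,T;L^2)$. In particular,
$\|u_k(t)-u_k(s)\|\le C|t-s|^{1/2}$. By Lemma~\ref{lem:compact} and the
Arzel\`a--Ascoli theorem, a subsequence satisfies
\begin{equation}\label{eq:conv}
u_k\to w\quad\text{in }C([0,T];L^2),\qquad
\dot u_k\wto\partial_tw\quad\text{in }L^2(0,T;L^2)
\end{equation}
for some $w$ with $w(0)=w^0$. By Lemma~\ref{lem:compact}\,(a), $w$ is
bounded, and hence weakly continuous, with values in $H_0^1(\Omega)$. We
may thus define $p\in H^1(0,T;H^{-1}(\Omega))$ by
\begin{equation}\label{eq:p}
p(t):=\rho w^1-\nu(w(t)-w^0)-\int_0^tLw(s)\dd s.
\end{equation}

Let $\varphi\in C_c^\infty(\Omega)$. Testing \eqref{eq:atom} with
$\varphi_k$ and integrating in time gives
\[
(\rho\dot u_k(t),\varphi_k)=\big(\rho u_k^1-\nu(u_k(t)-u_k^0),\varphi_k\big)
-\int_0^t(\partial I_k(u_k(s)),\varphi_k)\dd s.
\]
By Lemma~\ref{lem:compact}\,(b) and dominated convergence, the right-hand
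side tends to $\langle p(t),\varphi\rangle$. Since $\rho\dot u_k(t)$ is
bounded in $L^2$ and $\varphi_k\to\varphi$ in $L^2$, it follows that
\begin{equation}\label{eq:momentum}
\rho\dot u_k(t)\wto p(t)\quad\text{weakly in }L^2(\Omega)
\qquad\forall t\in[0,T].
\end{equation}
The bound being uniform in $t$, the convergence also holds weakly in
$L^2(0,T;L^2(\Omega))$. Comparison with \eqref{eq:conv} yields
$p=\rho\partial_tw$. Evaluating \eqref{eq:p} at $t=0$ and differentiating
it in $t$, we find that $w$ is a weak solution of \eqref{eq:cont}. It is
unique by Lemma~\ref{lem:linear}, so \eqref{eq:conv} and
\eqref{eq:momentum} hold for the whole sequence. \qed

\section{Energy convergence}\label{sec:energy}

One more stationary fact is needed. We prove it in Section~\ref{sec:lsc},
and then compare the two energy balances in Section~\ref{sec:end}.

\subsection{The lim\,inf-inequality and its equality case}\label{sec:lsc}

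In \cite{DNP,FJM}, strains are multiplied by characteristic functions which
tend to one in measure. We use a continuous factor instead, chosen so that
the energy becomes exactly quadratic.

\begin{lemma}[Lower bound and strong convergence]\label{lem:lsc}
Let $v_k\in\A_k$ satisfy $\sup_kI_k(v_k)<\infty$ and $v_k\to v$ in $L^2$.
Then $\liminf_kI_k(v_k)\ge I(v)$. If $I_k(v_k)\to I(v)$, then
$\Db v_k\to\D v\,Z$ strongly in $L^2$.
\end{lemma}

\begin{proof}
Set $\theta:=\sqrt{q/U}$ on $V\setminus\{0\}$ and $\theta(0):=1$. By
Lemma~\ref{lem:U} and \eqref{eq:q}, $\theta$ is positive, bounded, and
continuous. Define
\[
F_k:=\Db v_k,\qquad F:=\D v\,Z,\qquad
\theta_k:=\theta(\delta_kF_k),\qquad H_k:=F_k/\theta_k.
\]
Then $q(H_k)=\delta_k^{-2}U(\delta_kF_k)$, so that
\eqref{eq:coerc} and \eqref{eq:korn} read
\[
I_k(v_k)=\int q(H_k)\dd x,\qquad I(v)=\int q(F)\dd x.
\]
By \eqref{eq:q}, $\int q(\cdot)\dd x$ is the square of an equivalent
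Hilbert norm on $L^2(\R^d;V)$. In particular, $H_k$ is bounded in $L^2$.

Lemma~\ref{lem:compact}\,(a) gives $F_k\wto F$ in $L^2$. Thus
$\delta_kF_k\to0$ in $L^2$, and $\theta_k\to1$ boundedly in measure. By
dominated convergence, $\theta_k\Phi\to\Phi$ in $L^2$ for each
$\Phi\in L^2(\R^d;V)$. Therefore
$(H_k-F_k,\Phi)=(H_k,\Phi-\theta_k\Phi)\to0$, and so $H_k\wto F$.

The first claim is now the weak lower semicontinuity of the Hilbert norm.
If $I_k(v_k)\to I(v)$, the norms converge, whence $H_k\to F$ strongly and
\[
F_k-F=\theta_k(H_k-F)+(\theta_kF-F)\to0\quad\text{in }L^2.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
\label{sec:end}

\begin{proof}[Proof of energy convergence]
We use the familiar termwise comparison of energy balances, as in
\cite{SS,FSS}. Fix $t\in[0,T]$. By assumption, the right-hand side of
\eqref{eq:balance} converges to that of \eqref{eq:balance2}. For the three
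terms on the left, \eqref{eq:momentum}, Lemma~\ref{lem:lsc}, and
\eqref{eq:conv} give, in turn,
\begin{gather*}
\liminf_k\rho\|\dot u_k(t)\|^2\ge\rho\|\partial_tw(t)\|^2,\qquad
\liminf_kI_k(u_k(t))\ge I(w(t)),\\
\liminf_k\int_0^t\|\dot u_k\|^2\dd s\ge\int_0^t\|\partial_tw\|^2\dd s.
\end{gather*}
Since the sum of the terms converges to the sum of their lower bounds, each
term converges to its lower bound. In particular,
$I_k(u_k(t))\to I(w(t))$, and Lemma~\ref{lem:lsc} yields
$\Db u_k(t)\to\D w(t)\,Z$ in $L^2$.
\end{proof}

The last part of the theorem concerns the linear problem only. Note that
$\|Lv\|^2=\sum_j\lambda_j^2(v,e_j)^2$ for $v\in H_0^1(\Omega)$, the sum
being finite exactly when $Lv\in L^2(\Omega)$. We also use the classical
regularity theorem for coercive systems with constant coefficients on
bounded $C^{1,1}$ domains \cite[Theorem~4.18]{McLean}: if
$v\in H_0^1(\Omega)$ and $Lv\in L^2(\Omega)$, then $v\in H^2(\Omega)$ and
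$\|v\|_{H^2(\Omega)}\le C\|Lv\|$.

\begin{proof}[Proof of regularity]
If $\rho=0$, then $Lw=-\nu\partial_tw\in L^2(0,T;L^2(\Omega))$, so $w$ is
strong. Let $\rho>0$ and $w^0\in H^2(\Omega)$. By \eqref{eq:mode},
$-(2\nu/\rho)\En_j\le\dot\En_j\le0$, and therefore
\begin{equation}\label{eq:twosided}
e^{-2\nu T/\rho}\En_j(0)\le\En_j(t)\le\En_j(0)\qquad\forall t\in[0,T].
\end{equation}

If $w^1\in H_0^1(\Omega)$, then
$\sum_j\lambda_j\En_j(0)=\rho I(w^1)+\frac12\|Lw^0\|^2<\infty$. By
\eqref{eq:twosided}, $\partial_tw(t)$ is bounded in $H_0^1(\Omega)$ and
$Lw(t)$ is bounded in $L^2(\Omega)$. Elliptic regularity then bounds $w(t)$
in $H^2(\Omega)$, and the equation bounds $\partial_{tt}w(t)$ in
$L^2(\Omega)$.

Conversely, let $w$ be strong. For $f\in H^2(0,T)$ one has the
interpolation inequality $\|\dot f\|_2^2\le C\|f\|_2(\|f\|_2+\|\ddot f\|_2)$,
with norms in $L^2(0,T)$. Combining it with \eqref{eq:twosided} and
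$\lambda_j\ge\lambda_1$, we get
\[
\sum_j\lambda_j\En_j(0)\le C\sum_j\int_0^T\lambda_j\En_j\dd t
\le C\sum_j\int_0^T\big(\lambda_j^2w_j^2+\ddot w_j^2\big)\dd t<\infty.
\]
Thus $\sum_j\lambda_j(w^1,e_j)^2<\infty$, that is, $w^1\in H_0^1(\Omega)$.
\end{proof}

The argument also yields \cite[Corollary~4.3]{FSS}, again without
additional regularity of the data.

\begin{corollary}[Convergence of velocities]
In the setting of Theorem~\textup{\ref{thm:main}}, let
$I_k(u_k^0)\to I(w^0)$. Then $\dot u_k\to\partial_tw$ and
$\rho\ddot u_k+\partial I_k(u_k)\to\rho\partial_{tt}w+Lw$ strongly in
$L^2(0,T;L^2)$.
\end{corollary}

\begin{proof}
The velocities converge weakly by \eqref{eq:conv}, and their norms converge
by the proof of energy convergence with $t=T$. By \eqref{eq:atom} and
\eqref{eq:cont}, the second statement is the first one multiplied by
$-\nu$.
\end{proof}

\begin{thebibliography}{99}

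\bibitem{ALP}
R.~Alicandro, G.~Lazzaroni, M.~Palombaro.
Derivation of linear elasticity for a general class of atomistic energies.
\emph{SIAM J. Math. Anal.} 53 (2021), 5060--5093.

\bibitem{BKK}
B.~Bene\v{s}ov\'a, M.~Kampschulte, M.~Kru\v{z}\'{\i}k.
On the passage from nonlinear to linearized viscoelastodynamics.
Preprint, 2026, arXiv:2603.02988.

\bibitem{BSV}
A.~Braides, M.~Solci, E.~Vitali.
A derivation of linear elastic energies from pair-interaction atomistic
systems. \emph{Netw. Heterog. Media} 2 (2007), 551--567.

\bibitem{Braun}
J.~Braun.
Connecting atomistic and continuous models of elastodynamics.
\emph{Arch. Ration. Mech. Anal.} 224 (2017), 907--953.

\bibitem{Conti}
S.~Conti.
Lecture notes on geometric rigidity and Korn's inequality in elasticity.
Preprint, 2026, arXiv:2612.14730.

\bibitem{CDKM}
S.~Conti, G.~Dolzmann, B.~Kirchheim, S.~M\"uller.
Sufficient conditions for the validity of the Cauchy--Born rule close to
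$\SO(n)$. \emph{J. Eur. Math. Soc.} 8 (2006), 515--530.

\bibitem{DNP}
G.~Dal Maso, M.~Negri, D.~Percivale.
Linearized elasticity as $\Gamma$-limit of finite elasticity.
\emph{Set-Valued Anal.} 10 (2002), 165--183.

\bibitem{EM}
W.~E, P.~Ming.
Cauchy--Born rule and the stability of crystalline solids: dynamic
problems. \emph{Acta Math. Appl. Sin. Engl. Ser.} 23 (2007), 529--550.

\bibitem{FSS}
M.~Friedrich, M.~Seitz, U.~Stefanelli.
Discrete-to-continuum linearization in atomistic dynamics.
\emph{Discrete Contin. Dyn. Syst.} 45 (2025), 847--874.
Statements and numbering are quoted from the arXiv version.

\bibitem{FJM}
G.~Friesecke, R.~D.~James, S.~M\"uller.
A theorem on geometric rigidity and the derivation of nonlinear plate
theory from three-dimensional elasticity.
\emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{FT}
G.~Friesecke, F.~Theil.
Validity and failure of the Cauchy--Born hypothesis in a two-dimensional
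mass-spring lattice. \emph{J. Nonlinear Sci.} 12 (2002), 445--478.

\bibitem{McLean}
W.~McLean.
\emph{Strongly Elliptic Systems and Boundary Integral Equations.}
Cambridge University Press, Cambridge, 2000.

\bibitem{OT}
C.~Ortner, F.~Theil.
Justification of the Cauchy--Born approximation of elastodynamics.
\emph{Arch. Ration. Mech. Anal.} 207 (2013), 1025--1073.

\bibitem{SS}
E.~Sandier, S.~Serfaty.
Gamma-convergence of gradient flows with applications to Ginzburg--Landau.
\emph{Comm. Pure Appl. Math.} 57 (2004), 1627--1672.

\bibitem{Schmidt}
B.~Schmidt.
On the derivation of linear elasticity from atomistic models.
\emph{Netw. Heterog. Media} 4 (2009), 789--812.

\end{thebibliography}

\end{document}
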